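\documentclass[aps,prd,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\e}{{\rm e}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\def\theequation{\arabic{section}.\arabic{equation}}

\title{Fibonacci universes, integer-valued scale factors, and their invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fibonacci numbers of even and of odd index are the values, at equally
spaced times, of the scale factors of two homogeneous and isotropic
universes. We classify the ever-expanding universes that produce integers in
this way, allowing any finite number of fluids with constant equation of state
parameters. Either the universe belongs to one of three explicit families, or
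it gives integers at only $O(N^{1-\theta})$ of the first $N$ sampling times,
with $\theta>0$. For a positive cosmological constant and algebraic data, the
second alternative improves to finitely many times. The Hamiltonian of the
three families gives an invariant of their integer sequences.
\end{abstract}

\maketitle

\section{Introduction}
\setcounter{equation}{0}
\label{sec:1}

The numbers that Leonardo of Pisa obtained in 1202 by counting rabbits obey
$F_{n+1}=F_n+F_{n-1}$, with $F_0=0$ and $F_1=1$. In terms of the golden ratio
$\varphi=(1+\sqrt5)/2$, they and the companion Lucas numbers are
\be
F_n=\frac{\varphi^n-(-\varphi)^{-n}}{\sqrt5}\,,\qquad
L_n=\varphi^n+(-\varphi)^{-n}\,. \label{binet}
\ee
The Fibonacci numbers of even and of odd index lie, respectively, on the curves
\be
F_{(e)}(x)=\frac{2}{\sqrt5}\sinh(x\ln\varphi)\,,\qquad
F_{(o)}(x)=\frac{2}{\sqrt5}\cosh(x\ln\varphi)\,. \label{Feo}
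\ee
Faraoni and Atieh \cite{FA} observed that these two functions, and
$\varphi^x$, are scale factors of empty
Friedmann-Lema\^itre-Robertson-Walker (FLRW) universes with cosmological
constant $\Lambda>0$. They used the associated Hamiltonian to propose an
invariant of the sequence. Rosu and Mancas \cite{RM} later studied Darboux
deformations of the functions (\ref{Feo}), which are no longer integer-valued,
and their Ermakov-Lewis invariants.

These works start from a given sequence. Here we start from an arbitrary
ever-expanding multi-fluid universe and ask when a fixed multiple of a power of
its scale factor can be an integer at equally spaced times. No recurrence is
assumed. There are two main results.

Theorem~1 holds for arbitrary real densities and equation of state parameters.
The integer values are sparse unless, along an arithmetic progression of times,
they are proportional to a fixed power of a Lucas-like sequence, of a shifted
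geometric sequence, or of a polynomial of degree at most two. It follows that
the functions (\ref{Feo}) are the only ones in this class whose samples are all
Fibonacci numbers. Theorem~2 assumes $\Lambda>0$, rational exponents, and
algebraic density parameters. In that case {\em infinitely many} integer
values, however sparse, already force the universe into the same list.

The question goes back to P\'olya's theorem on integer-valued entire functions
\cite{Polya}. For real functions definable in the structure
${\mathbb R}_{\rm an,exp}$, classifications were obtained by Wilkie
\cite{Wilkie} and by Bhardwaj {\em et al.} \cite{BMRW}. They require
integrality at all large integers and growth $O(2^{(1+10^{-5})t})$, which
already excludes $F_{2n}$. Jones and Qiu \cite{JQ} allow dense subsets of the
integers, for subexponential growth. For solutions of the Friedmann equation we
need no restriction on the growth rate. Our counting argument adapts the
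determinant method of Borel \cite{Borel}. The use of generalized Jacobians for
autonomous ODEs follows Refs.~\cite{HI,NPT}, and the use of Siegel's theorem
along geometric progressions is familiar from Ref.~\cite{Debes}. The exact
cosmologies that occur in our list are known (see, {\em e.g.},
\cite{Ullrich,CGLY,FJD} for exact solutions). To our knowledge, the fact that
integrality singles them out is new.

Section~\ref{sec:2} fixes the cosmological setting and Sec.~\ref{sec:3}
presents the three families. Theorems~1 and~2 are derived in
Secs.~\ref{sec:4} and~\ref{sec:5}. Section~\ref{sec:6} gives the Lagrangian,
the Hamiltonian, and the invariant, and corrects the invariant of
Ref.~\cite{FA}.

\section{FLRW cosmology}
\setcounter{equation}{0}
\label{sec:2}

Consider a FLRW universe with scale factor $a(t)$, Hubble function
$H=\dot a/a$, and curvature index $K$, filled with finitely many
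non-interacting fluids with pressures $P_i=w_i\rho_i$ and constant $w_i$
\cite{Wald}. Energy conservation gives $\rho_i\propto a^{-\gamma_i}$, where
$\gamma_i=3(1+w_i)$. We count $\Lambda$ as a fluid with $w=-1$ and the
curvature as one with $w=-1/3$, and we merge terms with the same $w$. The
Friedmann equation is then
\be
H^2=\sum_{i=0}^r b_i\,a^{-\gamma_i}\,,\qquad \gamma_0<\dots<\gamma_r\,,
\label{friedmann}
\ee
with nonzero real $b_i$ of either sign. Its terms will be called
{\em components}. The acceleration equation is obtained by differentiation,
and its solutions are real analytic where $a>0$.

The universe is {\em ever-expanding} if $a(t)$ exists for all large $t$ and
tends to infinity. This requires $b_0>0$. It also requires $\gamma_0\ge0$,
since otherwise $\int^\infty da/(aH)$ converges and $a$ diverges at a finite
time. Thus either $\gamma_0=0$ and $\Lambda>0$, or $\gamma_0>0$ and
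$\Lambda=0$. In both cases $\dot a>0$ at late times.

We sample the quantity
\be
X(t)=\kappa\,a(t)^s\,,\qquad \kappa>0\,,\quad s>0\,,
\ee
which can be a length ($s=1$), an area, or a volume in arbitrary units. The
first sampling time and the time step are also arbitrary. We choose the origin
and the unit of time so that the samples are taken at $t=n\in\N=\{0,1,\dots\}$,
with $a>0$ for $t\ge0$, and we set
\be
S=\{n\in\N:\ X(n)\in\Z\}\,.
\ee
With $\delta_i=\gamma_i/s$ and $c_i=s^2\kappa^{\delta_i}b_i$,
Eq.~(\ref{friedmann}) becomes
\be
\dot X^2=W(X)\equiv\sum_{i=0}^r c_i\,X^{2-\delta_i}\,. \label{main}
\ee

If $\Lambda=0$, integration gives $X\sim\mbox{const.}\times t^{2/\delta_0}$. If
$\Lambda>0$, put $\lambda=\sqrt{c_0}$ and $\xi_i=X^{-\delta_i}$ for $i\ge1$.
Expanding $W^{-1/2}$ at large $X$ and integrating term by term gives
$\lambda(t-t_*)=\ln X+\Psi(\xi)$, where $\Psi$ is a convergent power series
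with $\Psi(0)=0$. Hence
\be
\zeta_i\equiv\e^{-\delta_i\lambda(t-t_*)}=\xi_i\,\e^{-\delta_i\Psi(\xi)}\,.
\ee
The map $\xi\mapsto\zeta$ has unit Jacobian matrix at the origin, so it has an
analytic inverse. Therefore $X\e^{-\lambda(t-t_*)}=\e^{-\Psi}$ is a convergent
power series in the $\zeta_i$. Collecting equal exponents, we find
\be
X(t)=\sum_{j\ge1}x_j\,\e^{\mu_jt}\,,\qquad x_j\neq0\,,\qquad
\lambda=\mu_1>\mu_2>\dots \label{series}
\ee
This series converges absolutely for large $t$. Either it is finite, or
$\mu_j\to-\infty$.

\section{The cosmological analogy}
\setcounter{equation}{0}
\label{sec:3}

Consider the following three families of functions, all with positive leading
coefficient:
\begin{itemize}
\item[(i)] $Y(x)=A\alpha^x+B+\bar A\alpha^{-x}$, where $\alpha>1$,
$\alpha+\alpha^{-1}\in\Z$, $B\in\Q$, and $\bar A$ is the conjugate of $A$ in
the real quadratic field $\Q(\alpha)$;
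\item[(ii)] $Y(x)=A\alpha^x+B$, where $\alpha\ge2$ is an integer and
$A,B\in\Q$;
\item[(iii)] $Y(x)$ is a polynomial of degree one or two with rational
coefficients.
\end{itemize}
The functions $F_{(e)}(2x)$ and $F_{(o)}(2x+1)$ belong to (i), with
$\alpha=\varphi^2$. We say that a sampled universe is {\em of Lucas type} if
\be
X(n_0+dx)=\frac{Y(x)^m}{D} \label{lucas}
\ee
for such a function $Y$ and for integers $n_0\ge0$ and $d,m,D\ge1$, where
$Y_k\equiv Y(k)$ and $Y_k^m/D$ are integers for all $k\in\N$.

Each of these functions satisfies
\be
(Y')^2=\ell^2Y^2+q_1Y+q_0\,. \label{quad}
\ee
In case (iii), $\ell=0$. In cases (i) and (ii), $\ell=\ln\alpha$,
$q_1=-2B\ell^2$, and $q_0=\ell^2(B^2-4AC)$, with $C=\bar A$ and $C=0$,
respectively. Equation~(\ref{lucas}) then gives
\be
H^2=\left(\frac{m}{sd}\right)^2
\left(\ell^2+\frac{q_1}{Y}+\frac{q_0}{Y^2}\right),\qquad Y\propto a^{s/m}\,.
\label{three}
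\ee
Thus every function in the list does define a FLRW universe. It has at most
three components, with the equally spaced parameters
\be
w=-1\,,\qquad -1+\frac{s}{3m}\,,\qquad -1+\frac{2s}{3m}\,, \label{ws}
\ee
and its cosmological constant is $\Lambda=3(m\ell/sd)^2$. Some examples follow
(with $k\ge1$).
\begin{center}
\begin{tabular}{ll}
\hline
Samples & Components\\
\hline
$a=F_{2k}$ or $a=F_{2k+1}$\hspace{2em} &
$\Lambda$, with $K<0$ or $K>0$ (the universes of Ref.~\cite{FA})\\
$a^{3/2}=F_{2k}$ & $\Lambda$ and dust (the flat $\Lambda$CDM model)\\
$a^2=F_{2k}+1$ & $\Lambda$, $K>0$, and radiation\\
$a=2^k-1$ & $\Lambda$, domain walls ($w=-2/3$), and $K<0$\\
$a^3=k^2$ & dust (the Einstein-de Sitter model)\\
\hline
\end{tabular}
\end{center}

\section{Integer-valued scale factors}
\setcounter{equation}{0}
\label{sec:4}

We now show that the list is complete. Call $X$ {\em terminating} if it is a
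polynomial in $t$ or a finite sum of real exponentials. We first show that $S$
is sparse when $X$ is not terminating, then find the terminating solutions, and
finally determine their coefficients.

\subsection{Counting the integer values}
\label{sec:4a}

Assume that $X$ is not terminating. We will show that, for some $\theta>0$,
\be
\#\{n\in S:\ n\le N\}=O(N^{1-\theta})\,. \label{count}
\ee

A {\em $k$-cube} with base $n$ and edges $d_1,\dots,d_k\ge1$ is the set of all
integers $n+\sum\epsilon_id_i$ with $\epsilon_i\in\{0,1\}$. Szemer\'edi's cube
lemma \cite{Szemeredi} says that a subset ${\cal A}$ of an interval of $J$
consecutive integers contains a $k$-cube if
\be
\#{\cal A}\ge4J^{1-2^{-k}}\,. \label{cube}
\ee
Indeed, if $\#{\cal A}=4J\varrho\ge2$, counting differences gives a $d\ge1$
with $\#({\cal A}\cap({\cal A}-d))\ge4J\varrho^2$. Under condition
(\ref{cube}), this step can be applied $k$ times and leaves a nonempty set.

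Let us consider first $\Lambda>0$, so that the series (\ref{series}) is
infinite. Fix $M$ with $\mu_1+\dots+\mu_M<0$. Suppose that $S$ contains a
$(2M-2)$-cube with base $n$ whose edges add up to at most $\varepsilon n$, where
$\varepsilon>0$ will be fixed below. The partial sums of the first $M-1$ edges
and of the last $M-1$ edges give integers $0=g_1<\dots<g_M$ and
$0=g_1'<\dots<g_M'$. The $M\times M$ matrix with entries
${\cal M}_{ik}=X(n+g_i+g_k')$ is then an integer matrix. By
Eq.~(\ref{series}),
\be
{\cal M}=V\Delta V'^{\top}+R\,,
\ee
where $V_{ij}=\e^{\mu_jg_i}$, $V'_{kj}=\e^{\mu_jg'_k}$, and
$\Delta={\rm diag}(x_j\e^{\mu_jn})$, with $1\le j\le M$. Since $\mu_{M+1}<0$,
the entries of $R$ are $O(\e^{\mu_{M+1}n})$.

Up to sign, $\det V$ is the Vandermonde determinant of the distinct positive
numbers $\e^{\mu_j}$ times a Schur polynomial in these numbers. A Schur
polynomial is nonzero and has non-negative integer coefficients, and this one
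has degree at most $M\varepsilon n$. Hence $\det V$, $1/\det V$, and the entries
of $V^{-1}$ are bounded in modulus by $C_1\e^{C_1\varepsilon n}$, where $C_1$
depends only on $X$ and $M$. The same holds for $V'$. We can now write
\be
\det{\cal M}=\det V\,\det V'\,\det\Delta\,\det(1+{\cal E})\,,\qquad
{\cal E}=\Delta^{-1}V^{-1}R\,(V'^{\top})^{-1}\,,
\ee
where
\be
{\cal E}=O\!\left(\e^{(\mu_{M+1}-\mu_M+2C_1\varepsilon)n}\right),\qquad
0\ne\det V\det V'\det\Delta
=O\!\left(\e^{(\mu_1+\dots+\mu_M+2C_1\varepsilon)n}\right).
\ee
Fix $\varepsilon$ so small that both exponents are negative. For large $n$ we
obtain $0<|\det{\cal M}|<1$, which is impossible for an integer matrix. Thus,
for large $N$, no subinterval of $[N,2N]$ of length $\varepsilon N$ contains a
$(2M-2)$-cube of $S$. We cover $[N,2N]$ with such subintervals, apply the cube
lemma to each, and sum over dyadic values of $N$. This gives
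Eq.~(\ref{count}).

Now let $\Lambda=0$. The even derivatives of $X$ have the form
$X^{(2k)}=\Phi_k(X)$, where $\Phi_0(X)=X$ and
$\Phi_{k+1}=W\Phi_k''+W'\Phi_k'/2$. Each $\Phi_k$ is a finite sum of real powers
of $X$ with exponents at most $1-k\delta_0$, so
$X^{(2k)}=O(t^{2/\delta_0-2k})$. Fix $k>2/\delta_0$. Since $X$ is not a
polynomial, $\Phi_k$ is not identically zero, and $X^{(2k)}$ has a constant
strict sign for large $t$. Suppose that $S\cap[N,2N]$ contains a $2k$-cube with
edges $d_i\le\sqrt N$. The iterated finite difference of $X$ on this cube is the
integer
\be
\int_0^{d_1}\!\!\cdots\!\int_0^{d_{2k}}X^{(2k)}(n+t_1+\dots+t_{2k})\,
dt_1\cdots dt_{2k}\,.
\ee
For large $N$ it is nonzero and $O(N^{2/\delta_0-k})$, again a contradiction.
Covering $[N,2N]$ with intervals of length $\sqrt N$ gives Eq.~(\ref{count}) as
before.

\subsection{The terminating solutions}
\label{sec:4b}

A terminating $X$ extends to an entire function of complex $t$, of order at
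most one. If this function has no zeros, Hadamard's theorem gives
$X=A\e^{\lambda t}$.

Otherwise, let $m$ be the order of one of its zeros, and choose a local
coordinate $v$ at that zero such that $X=v^m$. Continue Eq.~(\ref{main})
analytically along a path that avoids the zeros of $X$ and ends on the ray
$v>0$. On this ray,
\be
m^2v^{2m-2}\,\dot v^2=\sum_i\tilde c_i\,v^{2m-m\delta_i}\,,\qquad
|\tilde c_i|=|c_i|\,.
\ee
The left hand side is a convergent power series in $v$ whose lowest term has
degree $2m-2$. Comparing expansions as $v\to0^+$ shows that every $m\delta_i$ is
an integer and that $m\delta_r=2$. Since $\delta_i\ge0$, we have
$m\delta_i\in\{0,1,2\}$. For real $t$, the function $u=X^{1/m}$ therefore
satisfies
\be
\dot u^2=\frac1{m^2}\sum_ic_i\,u^{2-m\delta_i}\,,
\ee
whose right hand side is a polynomial of degree at most two.

If $\Lambda=0$, then $u$ is a polynomial in $t$ of degree one or two. If
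$\Lambda>0$ (including the case without zeros), then
\be
X(t)=f(\beta^t)\,,\qquad f=U^m\,,\qquad U(z)=Az+B+\frac Cz\,, \label{fU}
\ee
with $\beta>1$, $A>0$, and $B,C$ real.

Write $f=\sum_{j\in E}f_jz^j$ with all $f_j\neq0$. We can arrange that the
greatest common divisor of $E$ is one. This is automatic if $B\ne0$, when $E$
contains $m$ and $m-1$. It is also automatic if $B=0$, $C\ne0$, and $m$ is odd,
when $E$ contains $m$ and $m-2$. If $B=0$, $C\ne0$, and $m$ is even, we replace
$(z,U,m)$ by $(z^2,U^2,m/2)$. If $B=C=0$, we replace it by $(z^m,U^m,1)$.

\subsection{The coefficients}
\label{sec:4c}

Assume that $X$ is terminating and $S$ is infinite, and begin with
$\Lambda>0$. For every field automorphism $\sigma$ of $\C$ and every $n\in S$,
\be
\sum_{j\in E}\sigma(f_j)\,\sigma(\beta)^{jn}=\sum_{j\in E}f_j\,\beta^{jn}\,.
\label{sigma}
\ee
By the Skolem-Mahler-Lech theorem, the zeros of a linear recurrence sequence
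over $\C$ form a finite set together with finitely many arithmetic
progressions. So Eq.~(\ref{sigma}) holds on a whole progression, of difference
$d_\sigma$ say. Geometric sequences with distinct ratios are linearly
independent, and hence
\be
\{\sigma(\beta)^{d_\sigma j}:\ j\in E\}=\{\beta^{d_\sigma j}:\ j\in E\}\,.
\ee
Because $\gcd E=1$, this gives $\sigma(\beta)^{d_\sigma}=\beta^{\chi d_\sigma}$
for an integer $\chi$ with $\chi E=E$, so that $\chi=\pm1$.

In particular, $\beta$ has only countably many images under the automorphisms
of $\C$, so it is algebraic. There is then a single $d_0\ge1$ such that
$\sigma(\beta^{d_0})=\beta^{\pm d_0}$ for all $\sigma$. Any $\#E$ elements of
$S$ give a linear system for the $f_j$, with a nonzero generalized Vandermonde
determinant. Hence $f_j\in\Q(\beta)$.

If $|\beta|_v>1$ at a non-Archimedean place $v$ of $\Q(\beta)$, the highest term
of $f$ dominates and $|X(n)|_v\to\infty$. This contradicts the infinitude of
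$S$, so $\beta$ is an algebraic integer. If $E$ contains a negative element,
the same argument shows that $1/\beta$ is an algebraic integer too.

Take a residue class modulo $d_0$ that meets $S$ infinitely often. On this
class, the difference of the two sides of Eq.~(\ref{sigma}) is a Laurent
polynomial in $\beta^n$ with infinitely many zeros, so it vanishes. As $\sigma$
is arbitrary, $X(n)$ is rational on the entire class. Moreover, for a suitable
integer $D_0\ge1$, the numbers $D_0X(n)$ are algebraic integers and are
eventually periodic modulo $D_0$. It follows that $S$ is eventually periodic.
Up to this point we have used only that $f$ is a real Laurent polynomial with a
positive exponent and $\gcd E=1$.

Let $\{n_0+dk:k\in\N\}$ be any progression contained in $S$, and set
\be
\alpha=\beta^d\,,\qquad X_0=X(n_0)\,,\qquad f_*(z)=f(\beta^{n_0}z)\,,\qquad
U_*(z)=X_0\,\frac{U(\beta^{n_0}z)}{U(\beta^{n_0})}\,.
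\ee
We can now take $d_\sigma=d$ for every $\sigma$. Thus $\sigma(\alpha)=\alpha^\chi$
with $\chi=\pm1$, and $f_*^\sigma(z^\chi)=f_*(z)$, where $\sigma$ acts on the
coefficients. Since $U_*^m=X_0^{m-1}f_*$, the Laurent polynomials
$U_*^\sigma(z^\chi)$ and $U_*(z)$ have the same $m$-th power. They also have the
same nonzero value $X_0$ at $z=1$. Therefore
\be
U_*^\sigma(z^\chi)=U_*(z)\,. \label{galois}
\ee

Put $Y(x)=U_*(\alpha^x)$. If $\chi=1$ for all $\sigma$, then $\alpha$ is an
integer and $U_*$ has rational coefficients. Also $C=0$, because $1/\alpha$ is
not an algebraic integer. This is case (ii). Otherwise $\alpha$ is a quadratic
integer with conjugate $1/\alpha$, and Eq.~(\ref{galois}) says that we are in
case (i). In both cases $Y_k$ is rational and $Y_k^m=X_0^{m-1}X(n_0+dk)$ is an
integer, so $Y_k$ is an integer. We obtain Eq.~(\ref{lucas}) with
$D=X_0^{m-1}$.

Finally, let $\Lambda=0$. The polynomial $X=u^m$ has rational coefficients by
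interpolation, so $S$ is periodic. For a progression contained in $S$, put
$Y(x)=X_0\,u(n_0+dx)/u(n_0)$. For every $\sigma$, the polynomials $Y^\sigma$ and
$Y$ have the same $m$-th power and the same nonzero value at $x=0$. Hence $Y$
has rational coefficients and $Y_k\in\Z$ as before. This is case (iii).

Conversely, a universe of Lucas type is terminating and its set $S$ contains a
progression, so it violates Eq.~(\ref{count}). We have proved the following.

\medskip\noindent
{\em Theorem 1:}\\
{\em For an ever-expanding FLRW universe with finitely many components, and for
arbitrary real $w_i$, $b_i$, $\kappa>0$, and $s>0$, exactly one of the
following alternatives holds.
\begin{itemize}
\item[(a)] The sampled universe is of Lucas type. The set $S$ is eventually
periodic, and a representation (\ref{lucas}) exists on every infinite
progression $n_0+d\N$ contained in $S$.
\item[(b)] There is $\theta>0$ such that $X(n)$ is an integer for only
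$O(N^{1-\theta})$ values of $n\le N$.
\end{itemize}}

Suppose, in particular, that every sample is a Fibonacci number,
$X(n)=F_{j_n}$. Then $X$ is terminating, so $X(n+1)/X(n)$ has a finite positive
limit. This ratio is asymptotic to $\varphi^{j_{n+1}-j_n}$, and therefore
$j_n=pn+l$ for large $n$, with integers $p>0$ and $l$. By Eq.~(\ref{binet}),
$X(n)$ contains a geometric sequence with ratio $(-\varphi)^{-p}$. A terminating
$X$ contains only positive ratios, so $p$ is even. This gives the

\medskip\noindent
{\em Corollary:}\\
{\em If every $X(n)$ is a Fibonacci number, then $X(t)=F_{(e)}(pt+l)$ with $l$
even or $X(t)=F_{(o)}(pt+l)$ with $l$ odd, where $p$ is a positive even
integer. No universe of this class has the whole Fibonacci sequence as its
consecutive samples.}

\section{Finiteness of the integer values}
\setcounter{equation}{0}
\label{sec:5}

Let $\Qb$ denote the field of algebraic numbers. We say that the universe has
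{\em algebraic data} if all the $\delta_i$ are rational and all the ratios
$c_i/c_0$ are algebraic. This is the case if $s$ and the $w_i$ are rational and
the density parameters $\Omega_i=b_ia^{-\gamma_i}/H^2$ are algebraic at one
instant at which $X$ is an integer. There is no condition on the Hubble constant
or on the time step. With algebraic data, $X$ has the following property, with
$\nu=\sqrt{c_0}$:
\begin{itemize}
\item[$(*)$] $X$ is real analytic for large $t$, it tends to $+\infty$, and for
some $\nu>0$ the functions $X$ and $y=\dot X/\nu$ are algebraically dependent
over $\Qb$.
\end{itemize}
At first we use only $(*)$. The argument therefore covers also nonlinear
equations of state for which $H^2$ is proportional to an algebraic function of
$X$ over $\Qb$. We rely on five known results.
\begin{enumerate}
\item {\em Generalized Jacobians} (\cite{Serre}, Chapter~V). Let $\omega$ be a
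rational differential with poles on a smooth projective curve over $\Qb$, let
${\cal U}$ be the complement of its poles, and let $p_0\in{\cal U}(\Qb)$. There
are a connected commutative algebraic group ${\cal G}$, a morphism
$\phi:{\cal U}\to{\cal G}$ with $\phi(p_0)=0$, and an invariant differential
$\eta$ on ${\cal G}$ with $\phi^*\eta=\omega$, all defined over $\Qb$.

\item {\em W\"ustholz's analytic subgroup theorem} \cite{Wustholz,HW}. Let
${\cal G}$ be a connected commutative algebraic group and $\eta$ an invariant
differential, both defined over $\Qb$. If $v\in{\rm Lie}\,{\cal G}(\C)$
satisfies $\eta(v)=0$ and $\exp v\in{\cal G}(\Qb)$, then $v$ lies in the Lie
algebra of a connected algebraic subgroup over $\Qb$ on which $\eta$ vanishes.

\item {\em The Skolem-Mahler-Lech theorem for groups} (a case of Theorem~1.3 of
Ref.~\cite{BGT}). For a point $P$ and a closed subvariety $Z$ of a complex
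commutative algebraic group, $\{n\in\N:nP\in Z\}$ is the union of a finite set
and finitely many arithmetic progressions.

\item {\em Siegel's theorem} \cite{BG}. Suppose that an absolutely irreducible
affine curve over a number field has infinitely many points over that field
that are integral outside a fixed finite set of primes. Then it has genus zero
and at most two places at infinity.

\item {\em Runge's theorem} \cite{BG}. If an absolutely irreducible affine curve
over $\Q$ has infinitely many points with coordinates in $\Z$, its places at
infinity are all conjugate over $\Q$.
\end{enumerate}

\subsection{Algebraic values}

Assume that $X(n)\in\Qb$ for all $n$ in an infinite set $S'\subset\N$. The field
${\cal K}=\Qb(X,y)$ is the function field of a smooth projective curve
${\cal C}$ over $\Qb$. For large $t$, the solution traces a path
$p(t)\in{\cal C}(\C)$, along which the differential $\omega=dX/y$ equals
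$\nu\,dt$. As $t\to\infty$, this path converges to a pole $p_\infty$ of $X$.
Since $\int^\infty dt$ diverges, $\omega$ has a pole at $p_\infty$. After
shifting the origin of time by an integer, we may assume that $0\in S'$ and that
$p(t)$ avoids the poles of $\omega$ for $t\ge0$. The points $p(n)$ with
$n\in S'$ are algebraic.

Take ${\cal G}$, $\phi$, and $\eta$ as in result~1, with $p_0=p(0)$. There is a
largest connected algebraic subgroup over $\Qb$ on which $\eta$ vanishes,
because the sum of two such subgroups is another one. Passing to the quotient,
we may assume that this subgroup is trivial.

Lift the path to the Lie algebra by writing $\phi(p(t))=\exp v(t)$ with
$v(0)=0$. Then $\eta(v(t))=\nu t$. Fix a positive $n_1\in S'$. For every
$n\in S'$, the vector $n_1v(n)-nv(n_1)$ is annihilated by $\eta$ and has an
algebraic exponential. By result~2 it is zero. With $\psi=n_1\phi$ and
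$P=\phi(p(n_1))$, we obtain
\be
\psi(p(n))=nP\qquad(n\in S')\,. \label{multiples}
\ee

The map $\psi$ is not constant, since $\psi^*\eta=n_1\omega$. Its fibres are
therefore finite, and the Zariski closure $Z$ of its image is an irreducible
curve containing $0$. Because $X(n)\to\infty$, Eq.~(\ref{multiples}) gives
infinitely many distinct multiples of $P$ on $Z$. By result~3, $Z$ contains all
the points $(n_2+kd)P$ with $k\in\N$, for some $n_2\geq0$ and $d\ge1$. The
Zariski closure of $\{kdP:k\in\N\}$ is an infinite algebraic subgroup, and $Z$
contains a translate of it. Hence $Z$ is a connected one-dimensional algebraic
subgroup.

This group cannot be an elliptic curve. In that case $\psi$ would extend to all
of ${\cal C}$, and $\omega$ would have no poles. So $Z$ is the additive or the
multiplicative group. Its coordinate pulls back to a function $h\in{\cal K}$,
and $\omega$ is an algebraic multiple of $dh$ or of $dh/h$, respectively. In
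both cases $y=dX/\omega$ belongs to $\Qb(X,h)$, so ${\cal K}=\Qb(X,h)$.

In the additive case $h$ is proportional to $t$. As $h(n_1)$ is algebraic, we
can take $h=t$. In the multiplicative case $h=\e^{\lambda t}$, with
$\lambda\ne0$, and $\e^\lambda$ is algebraic because $h(n_1)$ is. The Puiseux
expansion at $p_\infty$ shows that $h$ is asymptotic to a constant times a
rational power of the positive function $X$. Thus $\lambda$ is real, and we can
take $\lambda>0$ by inverting $h$ if necessary. The same expansion shows that
$X$ grows like a power of $t$ in the first case and exponentially in the second.

\subsection{Integer values}

Now let $S$ be infinite, and consider first $h=\e^{\lambda t}$. The points
$(X(n),\e^{\lambda n},\e^{-\lambda n})$ with $n\in S$ lie on the affine curve
with coordinates $(X,h,1/h)$. They are defined over one number field and are
integral outside finitely many primes. By Siegel's theorem, ${\cal C}$ is a
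projective line and the three functions have at most two poles in total. These
must be the zero and the pole of $h$. Choosing a coordinate $z$ with
$h=z^k$ and $k\ge1$, we see that $X$ is a Laurent polynomial in $z$, and hence
in $\e^{\lambda t/k}$. Its coefficients are real because $X$ is real. The first
part of Sec.~\ref{sec:4c} applies, and we have the

\medskip\noindent
{\em Proposition 1:}\\
{\em Let $X$ satisfy $(*)$. If $X(n)$ is algebraic for infinitely many
$n\in\N$, then $X$ is an algebraic function of $t$ or of $\e^{\lambda t}$ for
some $\lambda>0$. In the second case, if $X(n)$ is an integer for infinitely
many $n$, then $X$ is a Laurent polynomial in $\beta^t$, where $\beta>1$ and
some positive power of $\beta$ is an integer or a real quadratic unit.}

\medskip
Return to Eq.~(\ref{main}) with algebraic data. If $\Lambda>0$, the growth is
exponential and Proposition~1 shows that $X$ is terminating.
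Sections~\ref{sec:4b} and~\ref{sec:4c} then show that the universe is of Lucas
type.

If $\Lambda=0$, we have $h=t$. The plane curve with coordinates $(t,X)$ has
infinitely many integer points, so it is defined over $\Q$. By Siegel's theorem
${\cal C}$ has genus zero. By Runge's theorem all the places at infinity are
conjugate to $p_\infty$, so they are all poles of $X$. Consequently $\omega$,
which is proportional to $dt$, is regular wherever $X$ is finite.

Let $q$ be the least common denominator of the $\delta_i$, and put
$\xi=X^{1/q}$. Then
\be
y^2=\xi^{\,l}\,Q(\xi)\,,\qquad \omega=\frac{q\,\xi^{q-1}\,d\xi}{y}\,,
\ee
where $l\in\Z$ and $Q$ is a polynomial with $Q(0)\ne0$. By the minimality of
$q$, no nontrivial automorphism of $\Qb(\xi)$ over $\Qb(X)$ fixes $y^2$. Hence
$\xi\in{\cal K}$ and ${\cal K}=\Qb(\xi,y)$. A multiple root of $Q$ would give a
pole of $\omega$ at a finite value of $X$, so $Q$ is squarefree. Genus zero then
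forces $\deg Q\le2$, and the exponents $2-\delta_i$ lie among $l/q$, $(l+1)/q$,
and $(l+2)/q$. Together with Eq.~(\ref{ws}), this proves the following.

\medskip\noindent
{\em Theorem 2:}\\
{\em Suppose that an ever-expanding FLRW universe has algebraic data and that
$X(n)$ is an integer for infinitely many $n$. If $\Lambda>0$, the sampled
universe is of Lucas type. If $\Lambda=0$, then $t$ is an algebraic function of
$a$. In both cases there are at most three components and, if there are three,
their parameters $w_i$ are equally spaced.}

\medskip
For example, take the $\Lambda$CDM model with nonzero spatial curvature, with
radiation, or with both. Its exponents $\gamma_i$ are $(0,2,3)$, $(0,3,4)$, or
$(0,2,3,4)$. With algebraic data it therefore yields only finitely many
integers, for every time step.

The condition $\Lambda>0$ cannot be dropped from the first conclusion. The open
radiation universe with $H^2=5/a^2+20/a^4$ has $a=\sqrt{5t^2-4}$. With $X=a$ it
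is not of Lucas type, but $a=L_{2k+1}$ at each of the times $t=F_{2k+1}$.

\section{Lagrangian and Hamiltonian}
\setcounter{equation}{0}
\label{sec:6}

All the universes of Lucas type are described by the Lagrangian
\be
{\cal L}=\frac12(Y')^2+\frac{\ell^2}{2}\,Y^2+\frac{q_1}{2}\,Y\,,
\ee
whose equation of motion is $Y''=\ell^2Y+q_1/2$. By Eq.~(\ref{quad}), the
conserved Hamiltonian has the value
\be
{\cal H}=\frac12(Y')^2-\frac{\ell^2}{2}\,Y^2-\frac{q_1}{2}\,Y=\frac{q_0}{2}\,.
\ee
Set $T=2\cosh\ell$ and $c=q_1(\cosh\ell-1)/\ell^2$, taking limits when
$\ell=0$. Integrating the equation of motion over one step gives
\be
Y_{k\pm1}=\frac T2\,Y_k+\frac c2\pm\frac{\sinh\ell}{\ell}\,Y'(k)\,.
\label{step}
\ee
Adding these two equations yields a recurrence. Alternatively, we can isolate
$Y'(k)$ in the first one, square, and use Eq.~(\ref{quad}) together with
$q_1\sinh^2\ell/\ell^2=c\,(T/2+1)$. The outcome is the

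\medskip\noindent
{\em Proposition 2:}\\
{\em The integers $Y_k$ of a universe of Lucas type satisfy
$Y_{k+1}+Y_{k-1}=TY_k+c$, with $T$ and $c$ rational. The quantity
\be
I\equiv Y_{k+1}^2-TY_kY_{k+1}+Y_k^2-c\,(Y_k+Y_{k+1})
=\frac{2\sinh^2\ell}{\ell^2}\,{\cal H}-\frac{c^2}{4} \label{I}
\ee
is independent of $k$.}

\medskip
Such quadratic invariants are classical for a given recurrence. Theorems~1
and~2 show that here the recurrence and its invariant follow from integrality
alone. When $\Lambda>0$, the invariant also fixes the matter content. By
Eq.~(\ref{three}), the densities of the two other components, relative to that
of $\Lambda$, are the rational numbers
\be
\frac{2c}{(T-2)\,Y_k}\qquad\mbox{and}\qquad
\frac{4I+c^2}{(T^2-4)\,Y_k^2}\,.
\ee

For $a=Y_k=F_{2k}$ or $F_{2k+1}$, we have $T=3$ and $c=0$, and Eq.~(\ref{I})
reduces to Cassini's identity in the form
\be
F_{n+2}^2-3F_nF_{n+2}+F_n^2=(-1)^n\,. \label{cassini}
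\ee
The invariant is then the spatial curvature, through $K=-4\Lambda I/15$.

Equation~(\ref{cassini}) should replace the Proposition in Sec.~IV of the
preprint version of Ref.~\cite{FA}. The quantity proposed there equals
$F_{2m+1}^2-F_{2m}^2$. It is $3$ for $m=1$ and $16$ for $m=2$, so it is not
constant. The first integral $F_{(o)}^2-F_{(e)}^2=4/5$ of that reference is
correct, but its two terms must be evaluated at the same integer $n$. One of
them is then $F_n^2$ and the other is $L_n^2/5$.

\section{Conclusions}
\setcounter{equation}{0}
\label{sec:7}

The two Fibonacci universes belong to three families that exhaust the
ever-expanding multi-fluid FLRW universes with integer samples on a set of
positive density. For $\Lambda>0$ and algebraic data, the same families exhaust
those with infinitely many integer samples. In these cases integrality limits
the number of fluids, fixes the spacing of their equation of state parameters,
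quantizes $\Lambda$ in units of the time step, and produces the invariant
(\ref{I}).

Some questions remain open. We do not know whether Theorem~2 holds for
irrational exponents or transcendental density parameters, where we have only
the bound of Theorem~1. Our proof gives no bound for the last integer value.
Finally, for $\Lambda=0$, Theorem~2 provides necessary conditions for infinitely
many integer values, but not sufficient ones.

\end{document}
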